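\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\epsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\spr}{\operatorname{spr}}

\begin{document}

\title[A characterization of norm-controlled inversion]
{A characterization of norm-controlled inversion in weighted convolution algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a discrete group, let $1\le p<\infty$, and let $\om$ be a weight on $G$ such that $\ell^p(G,\om)$ is a subalgebra of $\ell^1(G)$. We give necessary and sufficient conditions for $\ell^p(G,\om)$ to admit norm-controlled inversion in $C^*_r(G)$, improving a theorem of Samei and Shepelska. Unless $p$ is the largest exponent giving such a subalgebra, the criterion is a single explicit inequality for $\om$, which does not depend on $p$. At the largest exponent this inequality is insufficient, even for log-concave weights on $\Z$, and we determine exactly what has to be added to inverse-closedness. The results apply to weights arbitrarily close to exponential ones, and they yield algebras with norm-controlled inversion on every countable group of subexponential growth. We also treat non-discrete groups.
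\end{abstract}

\maketitle

\section{Introduction}

Quantitative forms of Wiener's lemma were studied systematically by Nikolski in \cite{N}. We use the terminology of Gr\"ochenig and Klotz \cite{GK}. Let $\A\subseteq\B$ be Banach algebras sharing a unit. Then $\A$ is \emph{inverse-closed} in $\B$ if it contains the inverse of each of its elements that is invertible in $\B$. It \emph{admits norm-controlled inversion} in $\B$ if, in addition,
$$
\|a^{-1}\|_{\A}\le h(\|a\|_{\A},\|a^{-1}\|_{\B})
$$
for a function $h$ which is nondecreasing in each variable. For an infinite abelian group $G$, the algebra $\ell^1(G)$ has the first property in $C(\widehat G)$ but not the second \cite{N}. Suitable weights restore norm control \cite{ENZ}. For commutative algebras with compact Gelfand transform, norm control is governed by the uniform spectral radius of Bj\"ork \cite{B}; see \cite{O}, \cite{EE} and \cite{AD}. In particular, El-Fallah and Ezzaaraoui \cite{EE} found a necessary and sufficient condition on the weight for the algebras $\ell^1(\Z,\om)$ of this kind.

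For non-abelian groups, the results known to us are sufficient conditions, most of them based on differential norms as in \cite{GK}. Let $q$ be the index conjugate to $p$. Samei and Shepelska \cite[Theorem 4.1]{SS} proved that $\ell^p(G,\om)$ admits norm-controlled inversion in $C^*_r(G)$ if there is a bounded function $u\ge0$ such that $\om u$ is bounded away from zero,
\begin{equation}\label{u}
\om(xy)\le\om(x)\om(y)\bigl(u(x)+u(y)\bigr),\quad x,y\in G,
\end{equation}
and
\begin{equation}\label{SS}
\sum_{x\in G}u(x)^s\om(x)^t<\infty\quad\text{for some } s<q,\ t>0.
\end{equation}
Their applications reach the groups of growth at most $\exp(n^\alpha)$, $\alpha<1$. As they point out in \cite[Remark 3.6]{SS}, the method cannot handle the weights $\exp\bigl(C\tau/\ln^\gamma(1+\tau)\bigr)$, where $\tau$ is a word length. Related results concern matrix algebras \cite{GK2}, \cite{FSS}, Fell bundles with polynomial weights \cite{F}, and Gevrey classes of convolution operators \cite{CW}. For comparison, on groups of polynomial growth the qualitative problem for $p=1$ is solved by the GRS-condition $\om(x^n)^{1/n}\to1$, see \cite{FGL}.

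In this paper we characterize norm-controlled inversion on arbitrary discrete groups. Put
$$
\om_n(x_1,\dots,x_n)=\frac1{n!}\sum_{\sigma\in S_n}\om(x_{\sigma(1)}\cdots x_{\sigma(n)}).
$$
We say that $\om$ satisfies condition \eqref{star} if for every $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{star}
\om_n(x_1,\dots,x_n)\le C_\eps\prod_{i=1}^n\bigl(1+\eps\,\om(x_i)\bigr),\quad n\in\N,\ x_1,\dots,x_n\in G.\tag{$\star$}
\end{equation}
Taking all $x_i$ equal shows that \eqref{star} implies the GRS-condition.

Suppose that $\ell^r(G,\om)$ is a subalgebra of $\ell^1(G)$ for some $r>p$, which is always so under \eqref{u} and \eqref{SS}. Our main result, Theorem \ref{main}, says that $\ell^p(G,\om)$ then admits norm-controlled inversion in $C^*_r(G)$ \emph{if and only if} \eqref{star} holds. We show that this statement becomes false if $r=p$ is allowed. Theorem \ref{general} covers that case too: norm control is equivalent to inverse-closedness together with the vanishing of a spectral radius at infinity. For $p=1$, with no assumption on $G$ or $\om$, it is equivalent to inverse-closedness, $\om\to\infty$ and \eqref{star}. We remove inverse-closedness from these criteria for large classes of groups and weights, but we do not describe it in terms of $\om$ in complete generality. Nor do we study the size of the function $h$.

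The contents are as follows. Section \ref{S2} translates norm control into an estimate for powers and shows that this estimate improves itself. Section \ref{S3} develops condition \eqref{star}. Section \ref{S4} contains the main results and their applications, including the weights left out in \cite{SS} and all countable groups of subexponential growth. Section \ref{S5} deals with non-discrete groups. The counterexample for $r=p$ is constructed in the Appendix.

\section{Norm-controlled inversion and uniform estimates for powers}\label{S2}

We allow a Banach algebra $\A$ to satisfy $\|ab\|\le L\|a\|\|b\|$ with a constant $L\ge1$. Involutions are isometric, and $\spr$ denotes the spectral radius in $\A$. Let $|\cdot|$ be a submultiplicative norm on $\A$ with $|a|\le c\|a\|$, where $c\ge1$. In the spirit of \cite{B} and \cite{O}, put
$$
\beta_n(M)=\sup\{\|a^n\|:\ \|a\|\le M,\ |a|\le1\},\qquad R(M)=\lim_{n\to\infty}\beta_n(M)^{1/n}.
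$$
The limit exists because the sequence $L\beta_n(M)$ is submultiplicative.

\begin{lem}\label{powers}
The following are equivalent.

$(i)$ For every $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{P}
\|a^n\|\le C_\eps\bigl(|a|+\eps\|a\|\bigr)^n,\quad a\in\A,\ n\in\N.
\end{equation}

$(ii)$ $R(M)\le1$ for all $M>0$.

$(iii)$ There are $K>0$ and $0\le\gamma<1$ such that $R(M)\le KM^\gamma$ for all $M\ge1$.
\end{lem}

\begin{proof}
Condition (i) gives $R(M)\le1+\eps M$ for all $\eps$, and so (ii). Conversely, assume (ii), let $|a|+\eps\|a\|=1$, and put $t=1+\eps/c$. Then $|ta|\le1$ and $\|ta\|\le t/\eps$. Hence $\|a^n\|\le t^{-n}\beta_n(t/\eps)$, which is bounded in $n$. This proves (i).

Clearly (ii) implies (iii). Assume (iii) and put $M_k=\max\{1,\beta_k(M)\}$. Passing from $a$ to $a^k$, we get $\beta_{kn}(M)\le\beta_n(M_k)$, so that
$$
R(M)^k\le R(M_k)\le KM_k^\gamma.
$$
Taking $k$-th roots and letting $k\to\infty$ gives $R(M)\le\max\{1,R(M)\}^\gamma$. Thus $R(M)\le1$.
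\end{proof}

The passage from powers to inverses below is the usual one, as in \cite{GK}.

\begin{prop}\label{abstract}
Let $\A$ be a Banach $*$-algebra continuously embedded as a unital $*$-subalgebra in a $C^*$-algebra $\B$. Then $\A$ admits norm-controlled inversion in $\B$ if and only if the conditions of Lemma \ref{powers} hold for $|\cdot|=\|\cdot\|_{\B}$.
\end{prop}

\begin{proof}
Assume norm control, and let $\|a\|_{\A}\le M$ and $\|a\|_{\B}\le1$. Then $\spr(a)\le1$. For $|z|=t>1$ we have
$$
\|(z-a)^{-1}\|_{\A}\le h\bigl(t\|1\|_{\A}+M,(t-1)^{-1}\bigr).
$$
Cauchy's formula for $a^n$ gives $R(M)\le t$, and hence $R(M)\le1$.

Conversely, assume $R\le1$. Let $\|a\|_{\A}\le N$ and $\|a^{-1}\|_{\B}\le N$, where $N\ge2$. Then $N^{-2}\le a^*a\le(cN)^2$ in $\B$. So $b=1-(cN)^{-2}a^*a$ satisfies
$$
\|b\|_{\B}\le\lambda:=1-c^{-2}N^{-4},\qquad\|b\|_{\A}\le M:=\|1\|_{\A}+L.
$$
Therefore $\|b^n\|_{\A}\le\lambda^n\beta_n(M/\lambda)$. The series $a^{-1}=(cN)^{-2}\sum_{n\ge0}b^na^*$ thus converges in $\A$, with a bound depending only on $N$.
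\end{proof}

\begin{rem}\label{dense}
We also need the following standard fact. If $\A$ is a dense unital subalgebra of a Banach algebra $\B$ and $\spr(a)\le\|a\|_{\B}$ on $\A$, then $\A$ is inverse-closed in $\B$. Indeed, if $b\in\A$ is close to $a^{-1}$ in $\B$, then $ab$ and $ba$ are invertible in $\A$.
\end{rem}

\section{Admissible exponents and symmetrized products}\label{S3}

In this section and the next, $G$ is discrete, $1\le p<\infty$, and $q=p'$ is the conjugate index. A \emph{weight} is a submultiplicative function $\om:G\to[1,\infty)$ with $\om(e)=1$ and $\om(x^{-1})=\om(x)$. We write $\|f\|_{p,\om}=\|f\om\|_p$. The norm of $C^*_r(G)$ is denoted by $\|\cdot\|_*$, so that $\|f\|_\infty\le\|f\|_*\le\|f\|_1$. The $n$-th convolution power of $f$ is $f^{(n)}$.

\begin{defn}
An exponent $r\in[1,\infty]$ is \emph{admissible} if $\om^{-1}\in\ell^{r'}(G)$ and $\|f*g\|_{r,\om}\le L_r\|f\|_{r,\om}\|g\|_{r,\om}$ for some $L_r\ge1$.
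\end{defn}

By the closed graph theorem, this just means that $\ell^r(G,\om)$ is a subalgebra of $\ell^1(G)$. The exponent $1$ is always admissible.

Let $p<r$ and define $\theta\in(0,1]$ by $1/p=\theta+(1-\theta)/r$. If $\|f_i\|_{p,\om}\le1$, put $g_i=|f_i\om|^p/\om$ and $h_i=|f_i\om|^{p/r}/\om$, with $h_i=1/\om$ when $r=\infty$. Then $|f_i|=g_i^\theta h_i^{1-\theta}$, $\|g_i\|_{1,\om}\le1$ and $\|h_i\|_{r,\om}\le1$. H\"older's inequality, applied first to the convolution and then to the norm, gives
\begin{equation}\label{holder}
\|f_1*\dots*f_n\|_{p,\om}\le\|g_1*\dots*g_n\|_{1,\om}^{\theta}\,\|h_1*\dots*h_n\|_{r,\om}^{1-\theta}.
\end{equation}
In particular, the admissible exponents form an interval.

We use two known tests for admissibility. The first goes back to Wermer \cite{W}: an exponent $r>1$ is admissible if $\pi=\om^{-r'}$ is summable and $\pi*\pi\le C\pi$. This is clear for $r=\infty$, and otherwise follows from $|f*g|\le(\pi*\pi)^{1/r'}(|f\om|^r*|g\om|^r)^{1/r}$. The second is \cite[Theorem 3.1]{SS}: by Young's inequality, \eqref{u} implies
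\begin{equation}\label{young}
\|f*g\|_{r,\om}\le\|f\om u\|_1\|g\|_{r,\om}+\|f\|_{r,\om}\|g\om u\|_1.
\end{equation}
No lower bound on $\om u$ has to be assumed here.

\begin{lem}\label{uadm}
If $r>1$ and \eqref{u} holds with $0\le u\in\ell^{r'}(G)$, then $r$ is admissible.
\end{lem}

\begin{proof}
We may assume that $G$ is infinite. By \eqref{young}, it suffices to show that $\om u\ge1$. Suppose $\om(x)u(x)<1$. Since $u$ vanishes at infinity, there are $\lambda<1$ and a finite set $F$ with $\om(xy)\le\lambda\om(y)$ for $y\notin F$. Choose $y$ with $x^ny\notin F$ for all $n\ge0$: take it in a coset $\langle x\rangle y$ missing $F$ if $x$ has finite order, and take a high power of $x$ otherwise. Then $\om(x^ny)\to0$, contradicting $\om\ge1$.
\end{proof}

The averages $\om_n$ are detected by the powers of a single function.

\begin{lem}\label{polar}
Let $x_1,\dots,x_n\in G$, let $n_x$ be the number of $i$ with $x_i=x$, and let $\delta>0$. Put $b=(1+\delta\om)^{-1}$ and $f(x)=b(x)(n_x/n)^{1/p}$. Then
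$$
\om_n(x_1,\dots,x_n)\le3^n\|f^{(n)}\|_{p,\om}\prod_{i=1}^n\bigl(1+\delta\om(x_i)\bigr).
$$
\end{lem}

\begin{proof}
Let $(y_1,\dots,y_n)$ run over the $n!/\prod_xn_x!$ distinct rearrangements of $(x_1,\dots,x_n)$. Since $f\ge0$ and $p\ge1$,
$$
\|f^{(n)}\|_{p,\om}^p\ge\prod_{i}f(x_i)^p\sum_{(y_i)}\om(y_1\cdots y_n)^p
\ge\frac{n!}{n^n}\prod_x\frac{n_x^{n_x}}{n_x!}\,\prod_ib(x_i)^p\;\om_n(x_1,\dots,x_n)^p,
$$
where the second step is Jensen's inequality. It remains to use $n_x^{n_x}\ge n_x!$ and $n!/n^n\ge3^{-n}$.
\end{proof}

\begin{prop}\label{stareq}
For a weight $\om$, the following are equivalent.

$(i)$ Condition \eqref{star} holds.

$(ii)$ There are $K>0$ and $0\le\gamma<1$ such that for every $0<\delta\le1$ there is $C_\delta$ with
$$
\om_n(x_1,\dots,x_n)\le C_\delta(K\delta^{-\gamma})^n\prod_{i=1}^n\bigl(1+\delta\om(x_i)\bigr),\quad n\in\N,\ x_i\in G.
$$

$(iii)$ For every $\eps>0$ there is $C_\eps$ such that
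\begin{equation}\label{P1}
\|f^{(n)}\|_{1,\om}\le C_\eps\bigl(\|f\|_1+\eps\|f\|_{1,\om}\bigr)^n,\quad f\in\ell^1(G,\om),\ n\in\N.
\end{equation}
\end{prop}

\begin{proof}
Clearly (i) implies (ii). Symmetrizing in the summation variables, we have
\begin{equation}\label{sym}
\|f^{(n)}\|_{1,\om}\le\sum_{x_1,\dots,x_n}|f(x_1)\cdots f(x_n)|\,\om_n(x_1,\dots,x_n).
\end{equation}
So (ii) with $\delta=1/M$ gives $R(M)\le2KM^\gamma$ for $\A=\ell^1(G,\om)$ and $|\cdot|=\|\cdot\|_1$. Lemma \ref{powers} now yields (iii).

Assume (iii). For $p=1$, the function in Lemma \ref{polar} satisfies $\|f\|_1+\delta\|f\|_{1,\om}=1$. Hence
\begin{equation}\label{three}
\om_m(y_1,\dots,y_m)\le C_\delta\prod_{j=1}^m\bigl(3+3\delta\om(y_j)\bigr),\quad m\in\N,\ y_j\in G.
\end{equation}
To remove the factor $3$, fix $\eps$, choose $k$ with $(1+\eps)^k\ge6$, and put $\delta=\eps^k/6$. Suppose first that $n=mk$. Cut $x_{\sigma(1)}\cdots x_{\sigma(n)}$ into $m$ consecutive blocks of length $k$, with products $y_1^\sigma,\dots,y_m^\sigma$. Permuting the blocks preserves the uniform distribution on $S_n$. So $\om_n(x_1,\dots,x_n)$ is the average over $\sigma$ of $\om_m(y_1^\sigma,\dots,y_m^\sigma)$. If the block $y$ consists of the $x_i$ with $i\in I$, then
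$$
3+3\delta\om(y)\le\frac12(1+\eps)^k+\frac12\prod_{i\in I}\eps\om(x_i)\le\prod_{i\in I}\bigl(1+\eps\om(x_i)\bigr).
$$
Thus \eqref{three} gives \eqref{star} when $k$ divides $n$. For other $n$ we append fewer than $k$ copies of $e$, at the cost of a factor $(1+\eps)^k$.
\end{proof}

We now verify \eqref{star} for the two families of weights considered in \cite{SS}.

\begin{exm}\label{subadd}
Let $\om$ be \emph{weakly subadditive}, that is, $\om(xy)\le D(\om(x)+\om(y))$. Then \eqref{u} holds with $u=D/\om$. Repeated halving gives
$$
\om(x_1\cdots x_n)\le(2D)^{\lceil\log_2n\rceil}\max_i\om(x_i).
$$
The product in \eqref{star} is at least $\eps(1+\eps)^{n-1}\max_i\om(x_i)$, so \eqref{star} holds.
\end{exm}

\begin{exm}\label{concave}
Let $\tau$ be the word length for a finite symmetric generating set $U\ni e$. Let
\begin{equation}\label{radial}
\om(x)=e^{\rho(\tau(x))},
\end{equation}
where $\rho$ is increasing, concave and unbounded, $\rho(0)=0$, and $\rho(n)=o(n)$. For $m\le n$ we have $\rho(m+n)-\rho(n)\le\rho(2m)-\rho(m)$. So \eqref{u} holds with $u=e^{\rho(2\tau)-2\rho(\tau)}$, as in \cite{SS}.

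The increments $d_k=\rho(k)-\rho(k-1)$ decrease to $0$. For $t>0$ put $\rho_t(m)=\sum_{k\le m}\min\{d_k,t\}$. Then $\rho_t$ is increasing and subadditive, while $\rho-\rho_t$ is nondecreasing and bounded. Hence
$$
\om(x_1\cdots x_n)\le C_t\prod_{i=1}^ne^{\rho_t(\tau(x_i))}.
$$
Given $\eps\in(0,1)$, choose $m_0$ with $\rho(m_0)\ge1+\ln(1/\eps)$, and then $t$ with $tm_0\le\ln(1+\eps)$. For $m\le m_0$ we have $e^{\rho_t(m)}\le1+\eps$. For $m\ge m_0$ we have $\rho(m)-\rho_t(m)\ge\rho(m_0)-1$, so $e^{\rho_t(m)}\le\eps e^{\rho(m)}$. Therefore \eqref{star} holds.
\end{exm}

\section{Criteria for norm-controlled inversion of $\ell^p(G,\om)$ in $C^*_r(G)$}\label{S4}

We begin with the main result. It applies to every admissible exponent except the largest one, if there is one.

\begin{thm}\label{main}
Let $\om$ be a weight on a discrete group $G$ and let $1\le p<\infty$. Suppose that some $r>p$ is admissible; if $p=1$, it suffices to assume that $\om^{-1}\in\ell^s(G)$ for some $s<\infty$. Then $\ell^p(G,\om)$ admits norm-controlled inversion in $C^*_r(G)$ if and only if $\om$ satisfies \eqref{star}.
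\end{thm}

\begin{proof}
In either case there is $0<s<q$ with $c_0=\sum_x\om(x)^{-s}<\infty$. Thus $\{\om\le T\}$ has at most $c_0T^s$ elements.

Assume \eqref{star}. Let $M\ge1$, $\|f\|_{p,\om}\le1$ and $\|f\|_\infty\le1/M$. Put $g=|f\om|^p/\om$, $\alpha=p/(p+s)$ and $T=M^\alpha$. Summing separately over $\{\om>T\}$ and $\{\om\le T\}$, we get
$$
\|g\|_1\le T^{-1}+c_0M^{-p}T^{p-1+s}=(1+c_0)M^{-\alpha}.
$$
By \eqref{P1} with $\eps=M^{-\alpha}$, we have $\|g^{(n)}\|_{1,\om}\le C_\eps\bigl((2+c_0)M^{-\alpha}\bigr)^n$. The last factor in \eqref{holder} is at most $L_r^{n(1-\theta)}$, and it is absent when $p=\theta=1$. So
\begin{equation}\label{gain}
\|f^{(n)}\|_{p,\om}\le C(M)\,(KM^{-\alpha\theta})^n,\quad n\in\N,
\end{equation}
where $K$ does not depend on $M$ and neither constant depends on $f$. If $\|a\|_{p,\om}\le M$ and $\|a\|_*\le1$, then \eqref{gain} applies to $f=a/M$. Hence $R(M)\le KM^{1-\alpha\theta}$, and Proposition \ref{abstract} gives norm control.

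Conversely, assume norm control. Let $0<\delta\le1$ and take $b,f$ from Lemma \ref{polar}. Then $\|f\|_{p,\om}\le1/\delta$. Since $b\le\min\{1,(\delta\om)^{-1}\}$, we also have
$$
\|f\|_*\le\|f\|_1\le\|b\|_q\le c_0\,\delta^{-s/q},
$$
where $s/q=0$ if $p=1$. By \eqref{P} with $\eps=\delta$, it follows that $\|f^{(n)}\|_{p,\om}\le C_\delta(2c_0\delta^{-s/q})^n$. Lemma \ref{polar} now gives condition (ii) of Proposition \ref{stareq} with $\gamma=s/q<1$.
\end{proof}

\begin{rem}
Theorem \ref{main} contains \cite[Theorem 4.1]{SS}. Indeed, assume \eqref{u} and \eqref{SS} with $u$ bounded. We may take $1\le s<q$, and then $r=s'>p$ is admissible by Lemma \ref{uadm}. Moreover $u\le C\om^{-\eta}$ for some $0<\eta<1$. So \eqref{young} and H\"older's inequality give $\|f*f\|_{1,\om}\le2C\|f\|_{1,\om}^{2-\eta}\|f\|_1^\eta$. For these two norms we get $R(M)\le\beta_2(M)^{1/2}\le KM^{1-\eta/2}$. Thus \eqref{star} holds by Lemma \ref{powers} and Proposition \ref{stareq}.
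\end{rem}

One would like to assume in Theorem \ref{main} only that $p$ itself is admissible. This is not possible.

\begin{prop}\label{counter}
For every $1<p<\infty$ there is a weight $\om$ on $\Z$ as in Example \ref{concave}, hence satisfying \eqref{star}, such that $p$ is admissible and $\ell^p(\Z,\om)$ is inverse-closed in $C^*_r(\Z)$, but does not admit norm-controlled inversion.
\end{prop}

The construction is deferred to the Appendix. To find the correct criterion for all admissible exponents, we first show that norm control forces $\om\to\infty$, meaning that all the sets $\{\om\le T\}$ are finite. For $p>1$ this already follows from admissibility. For $p=1$ it is a non-commutative form of the Wiener--Pitt phenomenon exploited in \cite{N}.

\begin{lem}\label{WP}
If $\ell^1(G,\om)$ admits norm-controlled inversion in $C^*_r(G)$, then $\om\to\infty$.
\end{lem}

\begin{proof}
Suppose that $E=\{\om\le T\}$ is infinite. Let $(h_{ij})$ be a Hadamard matrix of order $16$. Its entries are $\pm1$ and its norm is $4$. Fix $n$. Given $x_{k,i},y_{k,j}\in E$, put
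$$
f_k=\frac1{256}\sum_{i,j=1}^{16}h_{ij}\,\delta_{x_{k,i}y_{k,j}},\quad1\le k\le n.
$$
Then $\|f_k\|_{1,\om}\le T^2$. The sum is the product of a row of $16$ unitaries, the matrix $(h_{ij})$, and a column of $16$ unitaries. Hence $\|f_k\|_*\le4^3/256=1/4$.

For a choice of indices $c=(i_k,j_k)_{k\le n}$ and $\sigma\in S_n$, let $z(c,\sigma)$ be the product of the elements $x_{k,i_k}y_{k,j_k}$ in the order $k=\sigma(1),\dots,\sigma(n)$. Choose all $x_{k,i},y_{k,j}$ independently and uniformly from a finite set $E_0\subset E$. If $c\ne c'$, some variable occurs exactly once in $z(c,\sigma)$ and does not occur in $z(c',\sigma')$. These two products therefore coincide with probability at most $1/|E_0|$. Taking $E_0$ large, we can fix the variables so that $z(c,\sigma)\ne z(c',\sigma')$ whenever $c\neq c'$. Then no cancellation occurs in
$$
S=\sum_\sigma f_{\sigma(1)}*\dots*f_{\sigma(n)}=256^{-n}\sum_c\Bigl(\prod_kh_{i_kj_k}\Bigr)\sum_\sigma\delta_{z(c,\sigma)},
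$$
and so $\|S\|_1=n!$.

For $\zeta\in\mathbb T^n$ let $f_\zeta=\frac1n\sum_k\zeta_kf_k$. The coefficient of $\zeta_1\cdots\zeta_n$ in $f_\zeta^{(n)}$ is $n^{-n}S$. Hence $\|f_\zeta^{(n)}\|_1\ge n!/n^n\ge3^{-n}$ for some $\zeta$. Now \eqref{P} gives $3^{-n}\le C_\eps(1/4+\eps T^2)^n$ for all $n$, which is false for small $\eps$.
\end{proof}

In particular, $\ell^1(G)$ lacks norm control for every infinite discrete group $G$. The same proof works in the full group $C^*$-algebra; compare \cite[Section 5]{GK}.

Next we introduce a spectral radius at infinity. With $F$ running over the finite subsets of $G$, put
$$
k_n=\inf_F\,\sup\bigl\{\|f^{(n)}\|_{p,\om}:\ \|f\|_{p,\om}\le1,\ f|_F=0\bigr\},\qquad
\kappa_p(\om)=\limsup_{n\to\infty}k_n^{1/n}.
$$
Only nonnegative $f$ matter here, and the $C^*$-norm is not involved. The following theorem is a non-commutative counterpart of the criteria in \cite{EE} and \cite{AD}, from which we take the idea of using compactness.

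\begin{thm}\label{general}
Let $\om$ be a weight on a discrete group $G$ and let $1\le p<\infty$ be admissible. Then $\ell^p(G,\om)$ admits norm-controlled inversion in $C^*_r(G)$ if and only if it is inverse-closed in $C^*_r(G)$ and $\kappa_p(\om)=0$. The last equality holds whenever \eqref{u} is satisfied with $u\in\ell^q(G)\cap c_0(G)$.
\end{thm}

\begin{proof}
We first note that each side of the equivalence implies
\begin{equation}\label{tail}
\inf_F\|\om^{-1}1_{G\setminus F}\|_q=0.
\end{equation}
This is automatic for $p>1$. Let $p=1$. Under norm control, \eqref{tail} is Lemma \ref{WP}. If $\kappa_1(\om)=0$, it follows by testing with $f=\delta_x/\om(x)$, for which $\|f^{(n)}\|_{1,\om}\ge\om(x)^{-n}$.

Assume norm control. If $\|f\|_{p,\om}\le1$ and $f|_F=0$, then $\|f\|_*\le\|\om^{-1}1_{G\setminus F}\|_q$. So \eqref{P} and \eqref{tail} give $k_n\le C_\eps\eps^n$ for every $\eps$. Hence $\kappa_p(\om)=0$.

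For the converse, write $\A=\ell^p(G,\om)$. Suppose that $\|a_j\|_{\A}$ and $\|a_j^{-1}\|_*$ are bounded, while $\|a_j^{-1}\|_{\A}\to\infty$. By \eqref{tail}, $G$ is countable, so we may assume that $a_j\to a$ pointwise. Then $a\in\A$ by Fatou's lemma, and $\|a_j-a\|_1\to0$ by \eqref{tail}. Since the norms $\|a_j^{-1}\|_*$ are bounded, $a$ is invertible in $C^*_r(G)$, and hence in $\A$.

The elements $b_j=\delta_e-a^{-1}*a_j$ are bounded in $\A$, say by $M$, and $\|b_j\|_1\to0$. As $\kappa_p(\om)=0$, there are $n$ and a finite set $F$ such that $L_p\|f^{(n)}\|_{\A}\le1/3$ whenever $\|f\|_{\A}\le M$ and $f|_F=0$. Since $\|b_j1_F\|_{\A}\to0$, we get $L_p\|b_j^{(n)}\|_{\A}\le1/2$ for large $j$. But then
$$
a_j^{-1}=\Bigl(\sum_{i=0}^{n-1}b_j^{(i)}\Bigr)*\Bigl(\sum_{m=0}^\infty b_j^{(nm)}\Bigr)*a^{-1}
$$
is bounded in $\A$, a contradiction.

Finally, under \eqref{u}, inequality \eqref{young} gives $\|f*f\|_{\A}\le2\|u1_{G\setminus F}\|_q\|f\|_{\A}^2$ if $f|_F=0$. So $k_n=0$ for $n\ge2$ when $u\in\ell^q(G)\cap c_0(G)$.
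\end{proof}

For $p=1$ the criterion becomes more explicit.

\begin{thm}\label{p1}
Let $\om$ be any weight on a discrete group $G$. Then $\ell^1(G,\om)$ admits norm-controlled inversion in $C^*_r(G)$ if and only if it is inverse-closed in $C^*_r(G)$, $\om\to\infty$, and \eqref{star} holds. The first of these three conditions can be omitted if $\ell^1(G)$ is inverse-closed in $C^*_r(G)$.
\end{thm}

\begin{proof}
Norm control implies $\om\to\infty$ by Lemma \ref{WP}. It also implies \eqref{P}, hence \eqref{P1}, and so \eqref{star}. Conversely, \eqref{P1} and $\om\to\infty$ give $k_n\le C_\eps\eps^n$, and Theorem \ref{general} applies. Moreover, \eqref{P1} gives $\spr(f)\le\|f\|_1$. So $\ell^1(G,\om)$ is inverse-closed in $\ell^1(G)$ by Remark \ref{dense}, which proves the last assertion.
\end{proof}

The last assertion applies to amenable Hermitian groups, in particular to abelian groups and to finitely generated groups of polynomial growth \cite{L}. See \cite{Om} for a recent description of the Hermitian discrete groups. On all these groups, the weights giving norm control for $p=1$ are exactly those that tend to infinity and satisfy \eqref{star}.

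For $p>1$, a mild regularity of $\om$ makes inverse-closedness automatic on every group. The H\"older estimate of \cite{SS} needs $\om^{-1}\in\ell^s(G)$ for some $s<q$, so we interpolate convolution operators instead.

\begin{prop}\label{flat}
Let $1<p<\infty$ be admissible. Suppose that there is $D>1$ such that, for each $x\in G$,
\begin{equation}\label{R}
\om(xy)\le D\om(y)\quad\text{for all but finitely many } y\in G.
\end{equation}
Then $\ell^p(G,\om)$ is inverse-closed in $C^*_r(G)$. Consequently, it admits norm-controlled inversion if and only if $\kappa_p(\om)=0$.
\end{prop}

\begin{proof}
Fix a finite symmetric set $F\ni e$ and $\eta>0$. Choose $N$ with $(1+\eta)^N\ge D$, and let $v=(\om^p+T^p)^{1/p}$. For $T$ large,
$$
v(xy)\le Dv(y),\quad x\in F^{N+1},\ y\in G.
$$
Indeed, \eqref{R} gives this for all but finitely many pairs, and for each remaining pair $v(xy)/v(y)\to1$ as $T\to\infty$. Put
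$$
w(y)=\max_{0\le j\le N}\ \max_{x\in F^j}\ (1+\eta)^{-j}v(xy).
$$
Then $v\le w\le Dv$. For $z\in F$, the terms of $w(zy)$ with $j<N$ are at most $(1+\eta)w(y)$, and those with $j=N$ are at most $v(y)$. Since $F$ is symmetric, it follows that
\begin{equation}\label{almost}
|w(zy)-w(y)|\le\eta w(y),\quad z\in F,\ y\in G.
\end{equation}

Let $f\in\ell^p(G,\om)$, $f_0=f1_F$ and $f_1=f-f_0$. We estimate left convolution by $f$ in the norm $\|\xi w\|_p$. By \eqref{almost},
$$
|w\,(f_0*\xi)-f_0*(w\xi)|\le\eta\,|f_0|*|w\xi|.
$$
For $f_1$ we use $v\le w\le Dv$ and $\|\xi v\|_p^p=\|\xi\|_{p,\om}^p+T^p\|\xi\|_p^p$. Altogether, the operator norm is at most
$$
\|f_0\|_{B(\ell^p(G))}+\eta\|f\|_1+D\max\{L_p\|f_1\|_{p,\om},\|f_1\|_1\}.
$$
This number bounds $\spr(f)$, because $f^{(n)}=f^{(n)}*\delta_e$ and $\om\le w$. Let $\eta\to0$ and let $F$ exhaust $G$. By the Riesz--Thorin theorem, we obtain
$$
\spr(f)\le\|f\|_{B(\ell^p(G))}\le\|f\|_1^{1-\vartheta}\|f\|_*^{\vartheta},\qquad\vartheta=2/\max\{p,q\}>0.
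$$
Apply this to $f^{(n)}$, use $\|\cdot\|_1\le\|\om^{-1}\|_q\|\cdot\|_{p,\om}$, and take $n$-th roots. In the limit, $\spr(f)\le\spr(f)^{1-\vartheta}\|f\|_*^\vartheta$. So $\spr(f)\le\|f\|_*$, and Remark \ref{dense} applies.
\end{proof}

The next corollary collects some cases to which these results apply.

\begin{cor}\label{examples}
The algebra $\ell^p(G,\om)$ admits norm-controlled inversion in $C^*_r(G)$ in each of the following cases:

$(i)$ $p>1$, $\om$ is weakly subadditive, and $\om^{-1}\in\ell^q(G)$;

$(ii)$ $p>1$, $\om$ is as in Example \ref{concave}, and $e^{\rho(2\tau)-2\rho(\tau)}\in\ell^q(G)$;

$(iii)$ $p=1$, $\om$ is as in Example \ref{concave}, and either $G$ has polynomial growth or $\ln|U^n|=O(\rho(n))$;

$(iv)$ $1\le p<\infty$, $\om=\exp\bigl(C\tau/\ln^\gamma(1+\tau)\bigr)$ on $G\setminus\{e\}$ with $C,\gamma>0$, and $\ln|U^n|=o(n/\ln^{\gamma+1}n)$.
\end{cor}

\begin{proof}
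In (i) and (ii), condition \eqref{u} holds with $u\in\ell^q(G)$. So $p$ is admissible and $\kappa_p(\om)=0$. Condition \eqref{R} follows from $\om\to\infty$ in (i) and from $d_k\to0$ in (ii). Thus Proposition \ref{flat} applies.

In (iii), Theorem \ref{p1} covers polynomial growth. If $\ln|U^n|\le K\rho(n)$, then $\sum_x\om(x)^{-2K}\le\sum_x|U^{\tau(x)}|^{-2}\le\sum_{j\ge1}j^{-2}$, and Theorem \ref{main} applies.

In (iv), the function $Cn/\ln^\gamma(1+n)$ is eventually increasing and concave. Add a large constant to it and replace it by a linear function on an initial interval. This gives a function $\rho$ as in Example \ref{concave} and an equivalent norm. Since $2\rho(n)-\rho(2n)\sim(2C\gamma\ln2)\,n/\ln^{\gamma+1}n$, the claim follows from (ii) and (iii).
\end{proof}

The condition $\om^{-1}\in\ell^q(G)$ in (i) is necessary for admissibility. In (i) and (ii) the exponent $s<q$ of \cite{SS} is replaced by $q$ itself. In (ii) and (iii) the assumption $\limsup\rho(2n)/\rho(n)<2$ of \cite[Theorem 3.5]{SS} is replaced by $\rho(n)=o(n)$.

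We end this section by showing that subexponential growth, with no rate at all, is enough for suitable weights to exist.

\begin{thm}\label{groups}
For a discrete group $G$, the following are equivalent.

$(i)$ There is a weight $\om$ such that every $1\le p<\infty$ is admissible and $\ell^p(G,\om)$ admits norm-controlled inversion in $C^*_r(G)$.

$(ii)$ $G$ is countable and its finitely generated subgroups have subexponential growth.
\end{thm}

\begin{proof}
Assume (i). Then $\om^{-1}\in\ell^2(G)$, so $G$ is countable. By H\"older's inequality, $|B|^{3/2}\le\|\om^{-1}\|_2\sum_{x\in B}\om(x)$ for finite sets $B$. Let $U\ni e$ be finite and let $\lambda=\lim|U^n|^{1/n}$. Since $1_{U^{kn}}\le(1_{U^k})^{(n)}$, inequality \eqref{P1} gives $\lambda^{3k/2}\le|U^k|$ for all $k$. Hence $\lambda=1$.

Assume (ii). Exhaust $G$ by increasing finite symmetric sets $U_j\ni e$. Let $\tau_j$ be the word length on $G_j=\langle U_j\rangle$. Given $s_j>0$, let $\mu_j$ be the probability measure on $G_j$ proportional to $e^{-s_j\tau_j}$, and put
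$$
\pi_j=\sum_{k\ge1}k^{-2}2^{-k}\mu_j^{(k)}.
$$
The function $\pi_j$ is symmetric and $\|\pi_j\|_1\le1$. It inherits from $\mu_j$ the property
\begin{equation}\label{lip}
\max\{\pi_j(xz),\pi_j(zx)\}\le e^{s_j\tau_j(x)}\pi_j(z),\quad x\in G_j,\ z\in G.
\end{equation}
For small $t>0$ we have $\|\mu_je^{t\tau_j}\|_1\le2$, and hence $\|\pi_je^{t\tau_j}\|_1\le2$. As $\tau_j\le\tau_i$ on $G_i$ for $i<j$, we can choose $s_j\downarrow0$ successively so that
\begin{equation}\label{moment}
\|\pi_ie^{s_j\tau_j}\|_1\le2,\quad i<j.
\end{equation}
Then $\pi_i*\pi_j\le16\pi_{\max\{i,j\}}$. For $i\ne j$ this follows from \eqref{lip} and \eqref{moment}, and for $i=j$ from $\sum_{0<k<m}k^{-2}(m-k)^{-2}\le16m^{-2}$. So the tails $P_J=\sum_{j\ge J}2^{-j}\pi_j$ satisfy
\begin{equation}\label{tails}
P_I*P_J\le2^{6-I}P_J,\quad I\le J.
\end{equation}
Put $\om(e)=1$ and $\om=32/P_1$ elsewhere. By \eqref{tails} with $I=J=1$, $\om$ is a weight and $r=\infty$ is admissible. By Theorem \ref{main}, it remains to check \eqref{star}.

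Given $\eps>0$, we claim that there is $J$ with
\begin{equation}\label{step}
P_J(z)\le\bigl(1+\eps\om(x)\bigr)P_J(xz),\quad x,z\in G.
\end{equation}
This is trivial for $x=e$. Choose $I$ with $2^{2-I}\le\eps$. If $x\ne e$ and $P_I(x)\ge P_1(x)/2=16/\om(x)$, then \eqref{step} holds for every $J\ge I$, because $P_I(x)P_J(z)\le2^{6-I}P_J(xz)$. If $P_I(x)<P_1(x)/2$, then $2^{-I}\pi_I(x)<\sum_{i<I}\pi_i(x)$. In that case $x\in G_I$, and \eqref{lip} gives
$$
2^{-I}\pi_I(e)<\sum_{i<I}\pi_i(x)e^{s_I\tau_I(x)}.
$$
By \eqref{moment}, there are only finitely many such $x$. Choose $J\ge I$ with $e^{s_J\tau_I(x)}\le1+\eps$ for all of them. Then \eqref{step} follows for them from \eqref{lip}.

Iterating \eqref{step} from $z=e$ and using $P_J\le32/\om$, we obtain
$$
\om(x_1\cdots x_n)\le\frac{32}{P_J(e)}\prod_{i=1}^n\bigl(1+\eps\om(x_i)\bigr).
$$
This implies \eqref{star}.
\end{proof}

\section{An extension to non-discrete groups}\label{S5}

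Let $G$ be a non-discrete locally compact group and let $\om$ be a Borel weight. Admissibility is defined as before, with $L^r$ in place of $\ell^r$, and $\|\cdot\|_*$ is the norm of $B(L^2(G))$. Examples \ref{subadd} and \ref{concave} remain valid, with $U$ a compact symmetric generating neighborhood of $e$. In \cite[Section 5]{SS}, norm control is proved for the unitization of $L^p(G,\om)\cap L^2(G)$ under the analogues of \eqref{u} and \eqref{SS}. We show that \eqref{star} suffices, and that for $p>1$ the intersection with $L^2(G)$ is unnecessary.

\begin{thm}
Suppose that $\om$ satisfies \eqref{star}, that $1\le p<\infty$, and that some $r>p$ is admissible. Let $\A=L^p(G,\om)\cap L^2(G)$ with the maximum of the two norms, or let $p>1$ and $\A=L^p(G,\om)$. Then the unitization of $\A$ admits norm-controlled inversion in $B(L^2(G))$.
\end{thm}

\begin{proof}
Let $s=r'$ and let $\Delta$ be the modular function. Then
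$$
\int_G\om(y)^{-s}dy=\Delta(x)\int_G\om(yx)^{-s}dy\ge\Delta(x)\om(x)^{-s}\int_G\om(y)^{-s}dy,
$$
so $\Delta\le\om^s$. The GRS-condition now shows that $G$ is unimodular. Together with \eqref{holder}, this makes $\A$ a Banach $*$-algebra contained in $L^1(G)$. Inequality \eqref{sym} holds with integrals and gives \eqref{P1} directly. Hence the proof of \eqref{gain} is unchanged.

There are $m$ and $c_1$ such that $\|a^{(m)}\|_2\le c_1\|a\|_{\A}^m$. In the first case take $m=1$. In the second, choose $m$ with $t=2m/(2m-1)\le p$, note that $\A\subseteq L^1(G)\cap L^p(G)\subseteq L^t(G)$, and use Young's inequality.

Put $k=2m+1$. If $\|a\|_{\A}\le M$ and $\|a\|_*\le1$, where $M\ge1$, then
$$
\|a^{(k)}\|_\infty\le\|a*a^{(m)}\|_2\,\|a^{(m)}\|_2\le c_1^2M^{k-1}.
$$
So \eqref{gain} applies to $f=a^{(k)}/(c_2M^k)$, where $c_2=\max\{c_1^2,L_p^k\}$. In the first case we also have $\|a^{(n)}\|_2\le M$ for all $n$. Thus $R(M)^k\le\max\{1,c_2KM^{k-\alpha\theta}\}$. Lemma \ref{powers}, which does not require a unit, shows that $\A$ satisfies \eqref{P}.

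Next, $|z|\le\|a+z1\|_*$ for $a\in L^1(G)$ and $z\in\mathbb C$, as observed in \cite{SS}. Indeed, let $\xi_V$ be the $L^2$-normalized indicator of a shrinking neighborhood $V$ of $e$. Then $\|a*\xi_V\|_2\le\|a\|_2\|\xi_V\|_1\to0$ for $a\in C_c(G)$, and $\|a*\xi_V\|_2\to0$ for all $a\in L^1(G)$ by density. In particular, the unitization embeds in $B(L^2(G))$.

Finally, let $\|a\|_{\A}+|z|\le M$ and $\|a+z1\|_*\le1$. Then $|z|\le1$ and $\|a\|_*\le2$. By \eqref{P} and the binomial formula, $(a+z1)^n$ has norm at most $\max\{1,C_\eps\}(3+\eps M)^n$. So $R(M)\le3$ in the unitization, and Proposition \ref{abstract} completes the proof.
\end{proof}

\section{Appendix}

This section contains the proof of Proposition \ref{counter}. Put $s_j=2^{-j}$. For integers $N_j\ge4^j$, define on $\N\cup\{0\}$
$$
\phi_j(n)=N_j^{-1}(1+n/N_j)^{-2}e^{-s_jn},\qquad\phi=\sum_{j\ge1}\phi_j.
$$
Choose the $N_j$ successively so large that
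$$
4n^2\le e^{s_jn}\quad(n\ge N_j),\qquad N_j^{-1}\le2^{-j}\phi_i(2iN_i)\quad(i<j).
$$
The first condition gives $\sum_{i<j}\phi_i(n)\le e^{-2s_jn}\le\phi_j(n)$ for $n\ge N_j$. The second gives $\sum_{i>j}\phi_i(n)\le\phi_j(n)$ for $n\le2jN_j$. Hence
\begin{equation}\label{window}
\phi_j(n)\le\phi(n)\le3\phi_j(n),\quad N_j\le n\le2jN_j.
\end{equation}

The function $\phi$ decreases to $0$ and is log-convex, being a sum of log-convex functions. So $\rho(n)=\frac1q\ln(\phi(0)/\phi(n))$ is increasing, concave and unbounded, with $\rho(0)=0$. Also $\limsup\rho(n)/n\le s_j/q$ for every $j$. Thus $\om(n)=e^{\rho(|n|)}$ is a weight as in Example \ref{concave}.

We check that $p$ is admissible, taking convolutions on $\N\cup\{0\}$ first. Split the sum at $n/2$ and use $\sum_{k\ge0}N_j^{-1}(1+k/N_j)^{-2}\le2$. This gives $\phi_j*\phi_j\le16\phi_j$. For $i<j$ and $0\le k\le n$,
$$
\phi_j(n-k)\le e^{(s_j+2/N_j)k}\phi_j(n)\le e^{3s_ik/4}\phi_j(n).
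$$
Moreover,
$$
\sum_{k\ge0}\phi_i(k)e^{3s_ik/4}\le4^{-i}(1+4/s_i)\le5\cdot2^{-i}.
$$
So $\phi$ is summable, $\phi_i*\phi_j\le5\cdot2^{-i}\phi_j$ for $i<j$, and $\phi*\phi\le26\phi$. Since $\phi$ is decreasing, its even extension $\pi$ satisfies $\pi*\pi\le(26+2\|\phi\|_1)\pi$ on $\Z$. As $\om^{-q}=\pi/\phi(0)$, Wermer's test shows that $p$ is admissible. By Proposition \ref{flat}, $\ell^p(\Z,\om)$ is inverse-closed in $C^*_r(\Z)$.

Let $\chi_j$ be the uniform probability measure on the integers of $[N_j,2N_j)$, and put $f_j(n)=\chi_j(n)e^{-s_jn/q}$. On this interval $\phi(n)\ge e^{-s_jn}/(9N_j)$, and $\|\chi_j\|_p=N_j^{-1/q}$. Therefore
$$
\|f_j\|_{p,\om}\le(9\phi(0))^{1/q}.
$$
Now let $m\le j$. We have $f_j^{(m)}(n)=\chi_j^{(m)}(n)e^{-s_jn/q}$, and $\chi_j^{(m)}$ is a probability measure on $[mN_j,2mN_j)$. There $\phi(n)\le3e^{-s_jn}/N_j$ by \eqref{window}. H\"older's inequality gives $\|\chi_j^{(m)}\|_p\ge(mN_j)^{-1/q}$, so
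$$
\|f_j^{(m)}\|_{p,\om}\ge\Bigl(\frac{\phi(0)N_j}3\Bigr)^{1/q}\|\chi_j^{(m)}\|_p\ge\Bigl(\frac{\phi(0)}{3m}\Bigr)^{1/q}.
$$
The supports of the $f_j$ leave every finite set. Hence $\kappa_p(\om)\ge(9\phi(0))^{-1/q}>0$, and norm-controlled inversion fails by Theorem \ref{general}. \qed

\end{document}
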